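\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Lift}{\mathcal{L}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Hol}{\operatorname{Hol}}

\title[The disk potential of a fibered Lagrangian]{A short proof and a correction of the disk potential formula for a fibered Lagrangian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schultz's formula writes the second order potential of a trivially fibered Lagrangian as a lift of the potential of the base plus the potential of the fiber. We prove it, to all orders, from one index identity and one triangular linear system. The formula presupposes that holomorphic disks in the base have vertically constant lifts. We show that they do when the fiber Lagrangian is invariant under the structure group, that they need not in general, and that the formula is false without this presupposition.
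\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A standard way to prove that a Lagrangian is non-displaceable is to find a critical point of its disk potential. Holomorphic disks are hard to count, so one would like to reduce the count to smaller manifolds. For fiber bundles, such a reduction is the main theorem of Schultz \cite[Thms 1.2, 7.1]{Sch}. We reprove it here with much less machinery.

\emph{The theorem is false as printed}, as two examples in Section \ref{examples} show. We therefore add a hypothesis, namely the existence of the lifts in terms of which the theorem is formulated. With it we obtain the full conclusion, and in fact a formula for the whole potential.

Let $(F,\omega_F,J_I)$ be a closed monotone K\"ahler manifold with a Hamiltonian action of a compact Lie group $G$ that extends to a holomorphic action of $G_\C$. Let $P$ be a principal $G$-bundle with connection over a closed rational symplectic manifold $(B,\omega_B)$. The associated \emph{symplectic K\"ahler fibration} is
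$$\pi:E=P\times_GF\to B,\qquad \omega=a+K\pi^*\omega_B,$$
where $a$ is the minimal coupling form and $K$ is large. The connection splits $TE$ into the vertical bundle $T^vE$ and a horizontal bundle, so a tame $J_B$ lifts to $J^G=J_I\oplus J_B$.

\begin{definition}
A Lagrangian $L\subset E$ is \emph{trivially fibered} if a fiberwise Hamiltonian trivialization $\pi^{-1}(L_B)\cong L_B\times F$ takes it to $L_B\times L_F$. Here $L_B$ and $L_F$ are closed connected Lagrangians. We require $L_B$ to be relatively spin with a discrete group of disk areas, and $L_F$ to be spin and monotone with minimal Maslov index at least $2$.
\end{definition}

We give $L$ the product relative spin structure. For a disk $v:(D,\partial D)\to(B,L_B)$, the bundle $v^*E$ has the complex structure $J_I\oplus j$ and the boundary condition $v^*L\to\partial D$. If $v$ is holomorphic, its $J^G$-holomorphic lifts are the holomorphic sections of $v^*E$.

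\begin{definition}
The disk $v$ is \emph{untwisted} if there is a biholomorphism $\Phi:D\times F\to v^*E$ over $D$, smooth up to the boundary, with $\Phi(\partial D\times L_F)=v^*L$. The sections $z\mapsto\Phi(z,p)$, $p\in L_F$, are its \emph{vertically constant lifts}.
\end{definition}

The lifts in \cite{Sch} are constructed as constant sections in a holomorphic trivialization, and \cite[Cor 5.1]{Sch} asserts that they have boundary in $L$. This implies that every holomorphic disk is untwisted, and it is the step that fails. A complex gauge transformation that is $G$-valued on $\partial D$ still changes parallel transport there, through its normal derivative.

\subsection{Results on the potential}

Fix a rank one local system $\rho$ on $L$. The potential is the sum
$$\nu^0_L=\sum_u\frac{\varepsilon(u)}{\sigma(u)!}\,\Hol_\rho(u)\,t^{e(u)}\,x(u)$$
over rigid treed disks $u$ without inputs. Here $x(u)$ is the output, $e(u)$ the area, $\varepsilon(u)$ the sign, and $\sigma(u)$ the number of interior markings. The potentials $\nu^0_{L_B}$ and $\nu^0_{L_F}$ are defined likewise. The \emph{second order potential} $\mathcal W^2_L$ retains the terms of zero base area and, for each output $x$, the terms of least area $\mathcal K_x$ among the others.

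Write $y_M$ for the maximum of the Morse function on $L_B$, and $y^M$ for the maximum in the fiber over a critical point $y$. Let $i$ be the inclusion of the fiber over $y_M$, which carries the local system $i^*\rho$. A rigid base configuration $v$ with output $y$ will have a unique vertically constant lift $\Lift v$ with output $y^M$, and we put
$$\Lift\nu^0_{L_B}=\sum_v\frac{\chi(v)\,\varepsilon(v)}{\sigma(v)!}\,\Hol_\rho(\Lift v)\,t^{e(\Lift v)}\,y^M .$$
The sign $\chi(v)$ compares $\Phi$ with the spin structure of $L_F$. It can be absorbed into the choice of coherent orientations (Remark \ref{absorb}), which is the convention of \cite[Prop 5.3]{Sch}. We call perturbation data \emph{split} if they use $J^G$ over the disks of the base configuration. Section \ref{notions} has the details.

\begin{theorem}\label{main}
Let $L$ be trivially fibered. Fix regular data for the base and the fiber, and split data over them. Suppose that every disk occurring in a base configuration is untwisted; this is automatic if $L_F$ is $G$-invariant.
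\begin{enumerate}
\item[(a)] The configurations counted in $\nu^0_L$ are exactly the lifts $\Lift v$ of those counted in $\nu^0_{L_B}$, and the Maslov index two disks through $y_M^M$ in the fiber over $y_M$. All are regular, and term by term
\begin{equation}\label{full}
\nu^0_L=\Lift\nu^0_{L_B}+i_*\nu^0_{L_F}.
\end{equation}
In particular,
\begin{equation}\label{second}
\mathcal W^2_L=\big[\Lift\nu^0_{L_B}\big]_{\deg_t=\mathcal K_x}+i_*\nu^0_{L_F}.
\end{equation}
\item[(b)] Suppose that no split configuration of index zero contains a sphere with non-constant projection. Then \eqref{full} and \eqref{second} hold for all fibered data over the same base data that are, type by type, close enough to the split data.
\end{enumerate}
\end{theorem}

Equation \eqref{second} is Schultz's formula. Since it holds term by term, so does its two-variable form \cite[Thm 7.1]{Sch}.

The two parts correspond to the two kinds of data used there. The lifting operator is defined for regular coherent data that use $J^G$ in vertical Maslov index zero, and coherence makes a datum depend only on the projected type \cite[Defs 5.5, 4.1]{Sch}. This is the setting of (a). Part (b) covers the small deformations of \cite[Sec 5.6.1]{Sch}. Its hypothesis holds when the split data are regular, because the types it excludes have negative expected dimension. Some such hypothesis is needed for \eqref{full}: in the Hirzebruch surface $\mathbb F_2$ the exceptional sphere produces an extra term \cite{FOOO2}.

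We end with some comments on the method. The plan of projecting, comparing indices and lifting is Schultz's, as is the use of a holomorphic trivialization. The saving comes from using that trivialization for everything. It turns sections into disks in $(F,L_F)$, so the vertical Maslov index is non-negative by monotonicity alone. This replaces the covariant energy identity and the Hofer norm estimates. It also makes the vertical linearization standard, which gives regularity and signs together, with no universal moduli space or cobordism upstairs. Finally, we construct the trivialization by the maximum principle instead of quoting Donaldson's heat flow theorem \cite{Don}.

Closely related lifting results are due to Biran--Khanevsky \cite{BK} and Diogo--Tonkonog--Vianna--Wu \cite[Lem 2.2]{DTVW} for circle bundles, and to Kim \cite{Kim} for principal bundles, again by way of Donaldson's theorem. The last two papers prove regularity of a single lifted disk with the exact sequence that we apply to trees.

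\subsection{Outline}
Section \ref{notions} fixes definitions. Section \ref{lifting} constructs the lifts, and Section \ref{proofsection} proves Theorem \ref{main}. Section \ref{examples} gives the counterexamples and is not used in the proof.

\section{Floer theoretic notions in a symplectic fibration}\label{notions}

\subsection{Adapted pseudo-gradients}
Let $X_b$ be a pseudo-gradient on $L_B$ with a single local maximum $y_M$. Let $X$ be a pseudo-gradient on $L$ that projects to $X_b$ and has a single fiberwise local maximum $y^M$ over each zero $y$. Stable manifolds are denoted $W^+$. For a zero $x$ over $y$, let $d(x)$ be the dimension of its stable manifold within the fiber. Then
$$\dim W^+(x)=\dim W^+(y)+d(x),$$
and $d(x)=0$ exactly when $x=y^M$.

The projection $W^+(y^M)\to W^+(y)$ is a diffeomorphism. Indeed, it is one near $y^M$ by the inverse function theorem, and it intertwines complete flows that contract both manifolds to their zeros. We orient $W^+(y^M)$ by it.

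\subsection{Configurations and perturbation data}
A \emph{configuration} is a stable rooted tree of holomorphic disks, joined at boundary points by flow lines, whose root edge converges to a zero $x$, the output. We include Gromov limits, so there may be spheres and broken edges. As there are no inputs, some component is non-constant.

The intersections with a stabilizing divisor are marked. The divisor is $D_B\subset B\setminus L_B$ downstairs and $\pi^{-1}(D_B)$ upstairs. Perturbation data let the almost complex structure, and the vector field on compact parts of the edges, depend on the point of the marked domain.

A type is \emph{generic} if it has no spheres, breakings, edges of length zero, or tangencies to the divisor. For a configuration of any type put
$$\ind(u)=\dim W^+(x)+\mu(u)-2,$$
where $\mu$ is the total Maslov index and spheres contribute $2c_1$. This is preserved under Gromov limits, and it is the expected dimension when the type is generic. A configuration is \emph{counted} in the potential if it has generic type and index zero.

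Regularity of the data in the base and the fiber is used only through the following properties, which are what make $\nu^0_{L_B}$ and $\nu^0_{L_F}$ well defined. Data satisfying (B) are constructed in \cite[Ch 4]{CW}.
\begin{enumerate}
\item[(B)] Gromov limits of base configurations are base configurations. Every base configuration has non-negative index. Those of index zero are regular and of generic type.
\item[(F)] For the chosen tame structure $J_F$ on the fiber over $y_M$, the Maslov index two disks through $y_M^M$ are cut out transversely, and no sphere of Chern number one passes through this point.
\end{enumerate}

\emph{Fibered data} are tame almost complex structures on $E$ and vector fields on $L$ that cover the base data and depend only on the projected type. Thus if some component of $u$ has non-constant projection, then $\pi\circ u$ becomes a base configuration once its unstable constant pieces are forgotten. We call this configuration the \emph{projection} of $u$. A lone vertical disk, and any limit of such disks, carries the unperturbed field $X$ and, over $y_M$, the structure $J_F$. The data are \emph{split} if they equal $J^G$ on every disk that survives in the projection.

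\subsection{Linearization and signs}
We use the classical fact that, for $2<p<\infty$,
\begin{equation}\label{schwarz}
\bar\partial:\{\xi\in W^{1,p}(D,\C^n):\xi(\partial D)\subset\R^n,\ \xi(1)=0\}\longrightarrow L^p(D,\C^n)
\end{equation}
is an isomorphism.

Let $u$ have generic type $\Gamma$, with disks $u_i$ and root disk $u_0$. Parametrize each disk so that the special point leading to the root is $1$. Integrating along the edges replaces them by conditions
\begin{equation}\label{edges}
u_0(1)\in\psi_0(W^+(x)),\qquad u_i(1)=\psi_i(u_{i'}(z_i))\quad(i\neq0).
\end{equation}
Here $i'$ is the next disk towards the root and $z_i$ is a boundary point. The $\psi_i$ are diffeomorphisms of $L$ that depend on the domain and cover their counterparts on $L_B$.

Let $D_u$ be the linearization of the Cauchy--Riemann equations and the divisor constraints, on variations of the domain and the map that preserve \eqref{edges}. Let $D^0_i$ be the Cauchy--Riemann operator on vector fields along $u_i$ that vanish at $1$. A variation is given by a tangent vector to the moduli space $\mathfrak M_\Gamma$ of domains, a tangent vector to $W^+(x)$, and then, disk by disk, a vector field with prescribed value at $1$. Suppressing the complex normal lines of the divisor, we get
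\begin{equation}\label{det}
\det D_u\cong\det T\mathfrak M_\Gamma\otimes\det TW^+(x)\otimes\bigotimes_i\det D^0_i .
\end{equation}
Each $D_i^0$ has even index and is oriented by the relative spin structure. This defines $\varepsilon(u)$ when $D_u$ is invertible.

We need two properties of the construction in \cite[Sec 8.1]{FOOO1}. These orientations are multiplicative in exact sequences of bundle pairs with compatible relative spin structures. The isomorphism \eqref{schwarz} has positive sign exactly when the constant boundary frame lifts to a loop in the spin structure.

\section{Lifting holomorphic configurations}\label{lifting}

\subsection{Holomorphic frames}
The next lemma is the disk case of Donaldson's theorem \cite{Don}, and is closely related to the factorization of loop groups \cite[Ch 8]{PS}. The barrier argument in its proof is in the spirit of \cite{Don}.

\begin{lemma}\label{frame}
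Let $A$ be a smooth $\mathfrak g$-valued one-form on $D$. There is a smooth $g:D\to G_\C$ with $\bar\partial g+A^{0,1}g=0$ and $g(\partial D)\subset G$.
\end{lemma}

\begin{proof}
Embed $G\subset U(N)$, so that $G_\C$ is closed in $GL_N(\C)$. The set of $\tau\in[0,1]$ for which the problem for $\tau A$ is solvable contains $0$. We show that it is open and closed. Solutions of class $W^{1,p}$ are smooth, by elliptic regularity for the totally real boundary condition $G\subset G_\C$ (apply \cite[Thm B.4.1]{MS} to the graph).

If $g$ is a solution for $\tau$, then $ge^\xi$ is one for $\tau'$ provided that
$$(\bar\partial e^\xi)e^{-\xi}=(\tau-\tau')\,g^{-1}A^{0,1}g,\qquad\xi(\partial D)\subset\mathfrak g .$$
By \eqref{schwarz} and the inverse function theorem, this is solvable for $\tau'$ near $\tau$.

For closedness it suffices, by Arzel\`a--Ascoli, to bound $g$, $g^{-1}$ and $dg$ independently of $\tau$. Put $\nabla=d+\tau A$ and $R=[\nabla_{\bar z},\nabla_z]$, and let $C$ bound the operator norm of $R$ for all $\tau$. If $w\in\C^N$ is a unit vector, then $s=gw$ satisfies $\nabla_{\bar z}s=0$, so
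$$\partial_{\bar z}\partial_z\log|s|^2=\frac{|\nabla_zs|^2|s|^2-|\langle\nabla_zs,s\rangle|^2}{|s|^4}+\frac{\langle Rs,s\rangle}{|s|^2}\geq-C .$$
Since $|s|=1$ on $\partial D$, the maximum principle gives $\log|s|^2\leq C(1-|z|^2)$. The same holds for the dual frame and the dual connection. Hence
$$e^{-C(1-|z|^2)}\leq g^*g\leq e^{C(1-|z|^2)} .$$
This bounds $g$ and $g^{-1}$ on $D$, and it bounds $d(g^*g)$ on $\partial D$.

Now let $\theta=g^{-1}\nabla_zg$. On $\partial D$ we have $\theta=\partial_z(g^*g)$, and on $D$ we have $\partial_{\bar z}\theta=g^{-1}Rg$. Both are bounded. Subtracting the Cauchy transform of $g^{-1}Rg$ from $\theta$ leaves a holomorphic function with bounded boundary values. So $\theta$ is bounded, and therefore so is $dg$.
\end{proof}

\begin{corollary}\label{invariant}
If $L_F$ is $G$-invariant, then every disk is untwisted.
\end{corollary}

\begin{proof}
The vertical part of a vector in $TL$ is $\omega_F$-orthogonal to $T^vL$, so it lies in $T^vL$. Thus parallel transport along $L_B$ preserves $L$, and every fiber of $L$ equals $L_F$ in every $G$-frame. Trivialize $v^*P$, let $A$ be the connection form, and take $g$ from Lemma \ref{frame}. Since $G_\C$ acts holomorphically, $\Phi(z,p)=(z,g(z)p)$ is a biholomorphism $D\times F\to v^*E$. It preserves $\partial D\times L_F$ because $g(\partial D)\subset G$.
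\end{proof}

\subsection{The vertical Maslov index}
For a disk $w$ let $I_F(w)=\mu(w^*T^vE,w^*T^vL)$, and for a sphere let $I_F(w)=2c_1(w^*T^vE)$. Then $\mu(w)=\mu(\pi\circ w)+I_F(w)$.

\begin{lemma}\label{positive}
A $J^G$-holomorphic lift $w$ of an untwisted disk has $I_F(w)\geq0$, with equality exactly when it is vertically constant. A non-constant holomorphic disk or sphere in a fiber has $I_F\geq2$.
\end{lemma}

\begin{proof}
Write $w(z)=\Phi(z,f(z))$. Then $f$ is a holomorphic disk in $(F,L_F)$ and $I_F(w)=\mu(f)$. Both claims now follow from monotonicity, since non-constant holomorphic curves have positive area.
\end{proof}

In particular, the vertically constant lifts do not depend on $\Phi$. Along such a lift, $\Phi$ identifies the vertical part of $D^0_i$ with \eqref{schwarz}. Let $\chi=\pm1$ be the sign of this isomorphism. It is the same for all vertically constant lifts of a given disk, as $L_F$ is connected. For a base configuration $v$, let $\chi(v)$ be the product of these signs over its disks.

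\subsection{Regular lifts}

\begin{proposition}\label{lift}
Let $v$ be a counted base configuration with output $y$ and untwisted disks. There is exactly one split configuration $\Lift v$ over $v$, on the same domain, with vertically constant disks and output $y^M$. It is counted and regular, and $\varepsilon(\Lift v)=\chi(v)\varepsilon(v)$.
\end{proposition}

\begin{proof}
A vertically constant lift of $v_i$ is determined by its value at $1$, which may be any point of $L$ over $v_i(1)$. Since $W^+(y^M)\cong W^+(y)$, the first condition in \eqref{edges} determines $u_0(1)$. The others then determine the remaining disks, moving away from the root. The resulting configuration $u=\Lift v$ meets the divisor exactly as $v$ does, and $\ind(u)=\ind(v)=0$.

The differential $d\pi$ maps the domain and target of $D_u$ to those of $D_v$, and intertwines the operators. Both maps are onto; for the domain, lift a variation disk by disk from the root. The kernel on the domain consists of vertical fields $\xi_i$ with
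$$\xi_0(1)=0,\qquad\xi_i(1)=d\psi_i\,\xi_{i'}(z_i).$$
In the trivializations $\Phi$, the induced operator between the two kernels is $(\xi_i)\mapsto(\bar\partial\xi_i)$. Ordered by distance from the root, this is a triangular system with diagonal blocks \eqref{schwarz}, so it is invertible. As $D_v$ is invertible by (B), so is $D_u$.

In \eqref{det}, the first two factors agree for $u$ and $v$. Each remaining factor for $u$ is the product of the one for $v$ and the determinant of a diagonal block. The signs of these blocks multiply to $\chi(v)$.
\end{proof}

\begin{remark}\label{absorb}
Invertibility of the vertical operator lets a vertically constant lift persist when its base disk is deformed, or when two base disks are glued at a boundary node. Under the hypothesis of Theorem \ref{main}, the new lift is again vertically constant by Lemma \ref{positive}. Spin orientations are compatible with deformation and gluing, so $\chi$ is locally constant and multiplicative under gluing. Multiplying the orientation at each configuration by $\chi$ of its projection therefore gives another coherent system, in which $\Lift$ preserves signs.
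\end{remark}

\section{Proof of the main theorem}\label{proofsection}

\begin{proposition}\label{classify}
Let $u$ be a split configuration of index zero, of any type. Suppose that its disks project to untwisted disks and its spheres project to points. Then either $u=\Lift v$ for a counted base configuration $v$, or $u$ is a Maslov index two disk through $y_M^M$ in the fiber over $y_M$.
\end{proposition}

\begin{proof}
Let $x$ be the output and $y=\pi(x)$. Suppose first that some disk has non-constant projection, and let $v$ be the projection of $u$. Summing over the components $w$ of $u$,
\begin{equation}\label{index}
0=\ind(u)=\ind(v)+d(x)+\sum_wI_F(w).
\end{equation}
By (B) and Lemma \ref{positive}, every term on the right is non-negative, so every term vanishes. Hence $v$ is counted, $x=y^M$, the components lying in fibers are constant, and all disks are vertically constant.

Constant components of $u$ are stable, so no component was forgotten in forming $v$. Since $v$ is unbroken, the only other piece that could have been forgotten is a flow line broken off the root edge inside the fiber over $y$. There is no such line ending at $x$, because $d(x)=0$. Thus $u=\Lift v$.

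Suppose now that all components lie in fibers. Each non-constant one has Maslov index at least $2$, while $\dim W^+(x)+\mu(u)=2$. So there is exactly one, it has Maslov index $2$, and $x=y_M^M$. There are no interior markings. By stability, $u$ is a single disk through $x$, or a sphere attached to a constant disk at $x$. Property (F) excludes the sphere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The claim about invariant $L_F$ is Corollary \ref{invariant}.

(a) Counted configurations have no spheres, so Propositions \ref{lift} and \ref{classify} list them all. The lifts are regular and contribute $\Lift\nu^0_{L_B}$. For a disk in the fiber over $y_M$, the operator on fields vanishing at $1$ contains the corresponding operator for $(F,L_F)$. The quotient is \eqref{schwarz} for the constant pair $(T_{y_M}B,T_{y_M}L_B)$, which is invertible with positive sign. So these disks are regular in $E$, keep their signs, and contribute $i_*\nu^0_{L_F}$. This proves \eqref{full}. Keeping only the lifts of least area at each output gives \eqref{second}.

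(b) Fix a generic type $\Gamma$ of index zero. Take fibered data converging to the split datum, and configurations of type $\Gamma$ for them. Their area is fixed, so a subsequence has a Gromov limit, which is a split configuration of index zero. By hypothesis Proposition \ref{classify} applies to it. Hence the limit has not degenerated, and it is regular by (a). The implicit function theorem now gives, for data close enough to the split datum, a bijection between the two moduli spaces of type $\Gamma$. It preserves signs and homotopy classes, and so it preserves every term of the potential.
\end{proof}

The proof treats one configuration at a time, so the hypothesis can be restricted to small disks.

\begin{corollary}
For split data, suppose only that the base disks of $\omega_B$-area at most $c$ are untwisted. Then \eqref{full} holds for the terms of base area at most $c$. If a counted base configuration of area at most $c$ has output $y$, then for large $K$ the coefficient of $y^M$ in $\mathcal W^2_L$ is given by \eqref{second}, using these lifts alone.
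\end{corollary}

\begin{proof}
Only the last claim needs an argument. Choose $c'>c$ so that no disk area lies in $(c,c')$, and let the data be tamed for $K=K_0$. A counted configuration of base area greater than $c$ has $e(u)\geq(K-K_0)c'$. The given configuration has a lift of area at most $Kc+O(1)$, which is smaller for large $K$.
\end{proof}

\section{Counterexamples}\label{examples}

Both examples are trivially fibered Lagrangians in symplectic K\"ahler fibrations. In the first, both sides of \eqref{second} are defined and they differ. The second shows that it does not help to assume that the connection is trivial over $L_B$.

\subsection{Real isotropic flags}
Identify $\R^4$ with the quaternions, put $\Omega(p,q)=\langle\mathbf ip,q\rangle$, and extend $\Omega$ bilinearly to $\C^4$. Let $E$ be the manifold of flags $\ell\subset\Lambda\subset\C^4$, with $\ell$ a line and $\Lambda$ an $\Omega$-isotropic plane. It is the $\p^1$-bundle $\p(\ell^\Omega/\ell)$ over $B=\p^3$, with $G=PU(2)$. For the Chern connection, $J^G$ is the usual complex structure.

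Complex conjugation preserves the connection and reverses the symplectic forms of the base and the fibers. So it reverses $\omega$, and the real locus $L$ is Lagrangian for every $K$. It fibers over $L_B=\R\p^3$ with fiber $\R\p^1$. Over $\pm q\in\R\p^3$, the bundle $\ell^\Omega/\ell$ has the real orthonormal frame $\pm(\mathbf jq,\mathbf kq)$. The sign disappears on projectivizing, so $L$ is trivially fibered.

The minimal Maslov index of $\R\p^3$ is $4$. Hence no base configuration has index zero, the lifted potential is an empty sum, and \eqref{second} would say that $\mathcal W^2_L=i_*\nu^0_{L_F}$.

Now $E$ is the full flag variety of $Sp_4(\C)$. So $c_1(E)=2h+2h'$, where $h$ and $h'$ are the hyperplane classes of $\p^3$ and of the quadric threefold of isotropic planes. A holomorphic disk doubles to a rational curve whose Chern number is the Maslov index of the disk. Since $TE$ is generated by global sections, all disks are regular. Non-constant disks have $\mu\geq2$, and non-constant spheres have $2c_1\geq4$. The disks with $\mu=2$ are the halves of the real fibers of the two projections of $E$.

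Consider the halves of the fibers $\p(\Lambda)$ of $(\ell,\Lambda)\mapsto\Lambda$. They project to halves of lines in $\p^3$, and so have $I_F=-2$. Such a disk with a boundary marked point is the same as a real flag with an orientation of its plane. The space of these is connected, since it is an image of $S^3\times S^1$ by way of the bases $(q,(\cos\phi\,\mathbf j+\sin\phi\,\mathbf k)q)$. It is oriented, and evaluation makes it a double cover of the oriented manifold $L$. The two such disks through $y_M^M$ therefore have the same sign and the same area $e$. For trivial $\rho$,
$$\mathcal W^2_L=i_*\nu^0_{L_F}\pm2t^e\,y_M^M,$$
contradicting \eqref{second}.

The divisor does not affect this count. Take for $D_B$ a real hypersurface of large degree without real points, and choose $y_M^M$ generic, so that $\p(\Lambda)$ is transverse to $D_B$. Each disk is then counted $\sigma!$ times with weight $1/\sigma!$. The disks are regular and cannot bubble, so the count is the same for all data near the standard ones.

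\subsection{An example with trivial holonomy}
Let $B$ be a two-torus, and let $L_B$ bound a coordinate disk $D$ of rational area. Let $F=\p^1\times\p^1$ and $L_F=\{(w,\bar w)\}\cong S^2$, and let $G=S^1$ rotate the first factor. On $D$ take the connection form $-i\varphi(r)\,d\phi$ in polar coordinates, with $\varphi=0$ near $0$ and $\varphi=1$ near $1$. The frame $e^{i\phi}$ is parallel near $\partial D$. Use it to extend the bundle and connection trivially over the rest of $B$, and put $L=L_B\times L_F$ in this frame.

Here Lemma \ref{frame} is solved by $g=\exp\int_r^1\varphi(s)\,ds/s$. In that frame, holomorphic lifts of $D$ are pairs of holomorphic maps $f_1,f_2:D\to\p^1$ with $f_1=z\overline{f_2}$ on $\partial D$. Reflecting $f_2$ identifies them with sections of the Hirzebruch surface $\mathbb F_1$, and $I_F$ is twice the self-intersection number. That number is odd, so $D$ has no lift with $I_F=0$.

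The exceptional section gives a unique lift with $I_F=-2$, of total Maslov index zero. It is regular because $H^1(\p^1,\mathcal O(-1))=0$, and its boundary crosses the fiber over $y_M$ once, transversely. Choose a Morse function on that fiber with two critical points, whose maximum is not on the disk. The disk is then counted with output the fiberwise \emph{minimum} over $y_M$.

Its class contains no other configuration, since an additional non-constant component would lie in a fiber and have $I_F>0$. So the term survives small perturbations. Its base area is the least possible, so for large $K$ it appears in $\mathcal W^2_L$. This contradicts \eqref{second}. Since $\nu^0_{L_B}$ is a multiple of $y_M$, it also contradicts the unobstructedness criterion \cite[Cor 7.1]{Sch}. Sections of this kind are the ones counted by the relative Seidel element of Hu--Lalonde \cite{HL}.

\end{document}
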